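# Compressibility in stochastic magnetic hydrodynamics: exact exponents and a renormalizable theory of the magnetic regime

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A randomly stirred incompressible conducting fluid has two infrared (IR) scaling regimes [2, 3, 4]. In the kinetic regime the velocity forcing dominates and the magnetic field is passive. In the magnetic regime the random currents dominate and inertia becomes negligible. A finite sound speed $c$ adds a parameter to both. In an ordinary fluid it produces corrections that grow at small wave numbers $k$ as $c^{-2}k^{-2/3}$ [5].

Volchenkov [1] extended the expansion of [5] to magnetic hydrodynamics (MHD), keeping one insertion of the composite operators. In the kinetic regime he found that the magnetic pressure takes over when the forcing parameter $a$ exceeds $0.91$. In the magnetic regime he found the small parameter $c^{-2}k^2$, so that compressibility never matters. This rested on the assumption that the longitudinal viscosity has zero scaling dimension. He also argued that the renormalization group (RG) cannot be applied to the compressible model itself.

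Later RG studies of an active magnetic field concern incompressible flow [6, 7, 8]. The studies of strongly compressible flow [10, 11] use the velocity model of [9] and drop the Lorentz force. We know of no RG treatment that keeps both effects. We obtain three results in three dimensions.

**(A)** The leading effect of compressibility scales as $c^{-2}k^{\Delta_M}$. In both regimes, to all orders of perturbation theory,
$$\Delta_M\le 2-\varepsilon-\tfrac12\left(\omega_1+|\gamma_\kappa|\right).$$
Here $\varepsilon$ is the exponent of the velocity forcing, $\omega_1\ge0$ is a stability index, and $\gamma_\kappa$ is the anomalous dimension of the magnetic diffusivity. At the physical value $\varepsilon=2$, compressibility is therefore relevant wherever the magnetic regime is stable. This reverses the conclusion of [1]. The kinetic threshold is $a=2/3$ in leading order.

**(B)** In the magnetic regime the model is multiplicatively renormalizable with all powers of $c^{-2}$ retained. It has a new, strongly compressible fixed point, at which the bulk viscosity vanishes and the Maxwell stress is traceless to all orders.

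**(C)** At this point the density is multifractal, and its leading exponents are found in closed form.

We work in renormalized perturbation theory [14]. "Exact" means valid to all orders in the forcing exponents. Their continuation to finite values is the usual assumption of the method.

## 2. Model of stochastic magnetic hydrodynamics and its critical regimes

The velocity $v$, magnetic field $\theta$ and density $\rho$ (with mean value 1) obey
$$\rho(\partial_t+v\cdot\partial)v_i=\partial_j\sigma_{ij}+\rho f^v_i,\qquad \partial_t\rho+\partial\cdot(\rho v)=0,\tag{1}$$
$$\partial_t\theta_i=\kappa\partial^2\theta_i+\partial_j(v_i\theta_j-v_j\theta_i)+f_i^\theta,\tag{2}$$
$$\sigma_{ij}=2\nu e_{ij}+\zeta\delta_{ij}\,\partial\cdot v+T\tau_{ij}-(p+U\theta^2)\delta_{ij},\qquad p=c^2(\rho-1).\tag{3}$$
Here $e_{ij}$ is the traceless strain rate and $\tau_{ij}=\theta_i\theta_j-\delta_{ij}\theta^2/d$. The Maxwell stress has $T=1$ and $U=(d-2)/2d$. We keep these coefficients separate because they renormalize differently.

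The forces are independent, Gaussian and white in time. Their spectra are $D_vk^{4-d-2\varepsilon}P_{ij}$ and $D_\theta k^{4-d-2y}P_{ij}$ for $k>1/L$, where $y=a\varepsilon$, $P_{ij}=\delta_{ij}-n_in_j$ and $n=\mathbf k/k$. We omit the cross-correlator and the $O(c^{-4})$ longitudinal force allowed in [1].

We use the following results for $c=\infty$ and $d>2$ [2, 3, 4, 6]. Only $\nu$, $\kappa$ and $T$ require renormalization in the transverse sector. The charges are
$$g_1=\frac{D_v\mu^{-2\varepsilon}}{\mathcal B\nu^2\kappa},\qquad g_2=\frac{TD_\theta\mu^{-2y}}{\mathcal B\nu\kappa^2},\qquad\lambda=\frac\kappa\nu,$$
where $\mu$ is the renormalization mass, $\mathcal B=N(4\pi)^{d/2}\Gamma(d/2)$ and $N=d(d+2)$. With $\ell=\ln(\mu/k)$, a running parameter obeys $dX/d\ell=\gamma_XX$. Hence, exactly,
$$\frac{d\ln g_1}{d\ell}=2\varepsilon-2\gamma_\nu-\gamma_\kappa,\qquad\frac{d\ln g_2}{d\ell}=2y+\gamma_T-\gamma_\nu-2\gamma_\kappa,\qquad\frac{d\ln\lambda}{d\ell}=\gamma_\kappa-\gamma_\nu.\tag{4}$$
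In one loop,
$$\gamma_\nu=\frac{d(d-1)\lambda g_1+(d^2+d-4)g_2}{2},\quad\gamma_\kappa=(d+2)\frac{(d-1)g_1+(d-3)g_2}{1+\lambda},\quad\gamma_T=2(g_2-g_1).\tag{5}$$

At $d=3$ there are two nontrivial stable fixed points.

- The kinetic point has $g_2=0$ and $\gamma_\nu=\gamma_\kappa=2\varepsilon/3$ exactly. In leading order $\lambda(1+\lambda)=10/3$ and $g_1=\varepsilon(1+\lambda)/15$.
- The magnetic point has $g_1=\lambda=0$, so that inertia drops out of (1). In leading order $g_2=y$, $\gamma_\nu=4y$ and $\gamma_\kappa=O(y^2)$.

At either point the frequency has dimension $z=2-\gamma_\kappa$. Put
$$\omega_1=2\gamma_\nu+\gamma_\kappa-2\varepsilon.\tag{6}$$
This vanishes at the kinetic point. At the magnetic point it is, by (4), an eigenvalue of the stability matrix, so stability requires $\omega_1>0$. In one loop this means $a>1/4$.

To calculate one-loop counterterms we linearize about a slowly varying background, $\theta=B+b$, and average over modes in a shell of width $d\ell$. The free spectra are $C_v=D_vk^{2-d-2\varepsilon}/2\nu$ and $C_b=D_\theta k^{2-d-2y}/2\kappa$. With $\int$ denoting the shell integral over $d^dk/(2\pi)^d$, we need only
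$$\int\frac{C_v}{\nu\kappa k^2}=Ng_1\,d\ell,\qquad\int\frac{TC_b}{\nu\kappa k^2}=Ng_2\,d\ell,$$
$$\langle n_in_j\rangle=\frac{\delta_{ij}}d,\qquad\langle n_in_jn_ln_m\rangle=\frac{\delta_{ij}\delta_{lm}+\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}}N.\tag{7}$$

## 3. Scaling dimensions of the composite operators

The continuity equation can be written as
$$\partial\cdot v=-c^{-2}\left[\partial_tp+\partial\cdot(pv)\right].\tag{8}$$
To leading order, the density and the longitudinal velocity are thus determined by the operators $p$ and $pv_i$ of the incompressible theory.

### 3.1 The pressure

We keep the longitudinal part of the response field $v'$ in the action. Then $p$ is an ordinary field, and it occurs only in the quadratic term $p\,\partial\cdot v'$.

In every vertex $v'$ enters as $\partial_jv'_i$ times a symmetric tensor. A counterterm must therefore be $\partial_jv_i'$ times a symmetric tensor of canonical dimension 2 that is Galilean invariant and even in $\theta$. The possibilities are $e_{ij}$, $\tau_{ij}$ and $\delta_{ij}\theta^2$. They renormalize $\nu$, $T$ and $U$, and the field $p$ needs no renormalization.

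A shift of $p$ removes $U$ from the action. Consequently
$$p=\Pi-U[\theta^2],\qquad\frac{dU}{d\ell}=\gamma_UU+\psi T.\tag{9}$$
Here $\Pi$ is the pressure of the theory with renormalized $U=0$, and $[\theta^2]$ is the renormalized operator. The functions $\gamma_U$ and $\psi$ depend only on $g_1,g_2,\lambda$. At the magnetic point $\psi=0$ exactly: the inertial vertex is absent, and by rotational covariance the traceless $\tau_{ij}$ cannot generate $\delta_{ij}\theta^2$.

We measure $\Pi$ in units of $\nu\kappa k^2$. Its dimensionless correlation functions then have finite nonzero limits at both fixed points, since at $\lambda=0$ the momentum equation contains only $p/\nu$, $T/\nu$ and $U/\nu$. The RG invariance of $p$ gives, in terms of running parameters,
$$p\simeq\nu\kappa k^2\,\hat\Pi-UD_\theta\kappa^{-1}k^{2-2y}\,\hat\Theta.$$
The correlators of $\hat\Pi$ and $\hat\Theta$ depend only on the charges and on dimensionless arguments.

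At a fixed point (9) gives $U=Ak^{-\gamma_U}+hT$, with $h=\psi/(\gamma_T-\gamma_U)$. The part $hT$ contributes a multiple of $g_2\nu\kappa k^2$ and joins the first term. So $p$ has two scaling components, with the exact dimensions
$$\Delta_\Pi=2-\gamma_\nu-\gamma_\kappa,\qquad\Delta_{\theta^2}=2-2y+\gamma_\kappa-\gamma_U.\tag{10}$$
The first is always present. The second has amplitude $A$.

To find $\gamma_U$ and $\psi$, take $B$ uniform. The modes obey
$$\partial_tv=-\nu k^2v+iT(k\cdot B)b+f^v,\qquad\partial_tb=-\kappa k^2b+i(k\cdot B)v+f^\theta.$$
Their stationary covariances change at order $B^2$ by
$$\delta C_b=\frac{(k\cdot B)^2(C_v-TC_b)}{\kappa(\nu+\kappa)k^4},\qquad\delta C_v=-T\lambda\,\delta C_b.$$
By (7),
$$\delta\langle b_ib_j\rangle=\frac{g_1-g_2}{1+\lambda}\left[(d+1)B^2\delta_{ij}-2B_iB_j\right]d\ell.\tag{11}$$
Insert these results into $\sigma_{ij}-v_iv_j$. The traceless part reproduces $\gamma_T$ in (5), and the trace gives
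$$\gamma_U=(d-1)(d+2)\frac{g_1-g_2}{1+\lambda},\qquad\psi=-\frac\lambda d\gamma_U.$$

At the magnetic point $\gamma_U=-10y$ and $\Delta_{\theta^2}=2+8y$.

At the kinetic point $\gamma_U=2\varepsilon/3$ and $\Delta_{\theta^2}=2-2y$ in first order; dimensions of this kind were studied in [4, 10]. Also $h=5\lambda/[3(6+\lambda)]\approx0.31$. This differs from the physical ratio $U/T=1/6$, so $A\ne0$ for bare charges near the fixed point, and hence generically.

### 3.2 The mass current

Under a Galilean boost $pv_i$ changes by a multiple of the finite field $p$. Its counterterms are therefore Galilean-invariant vectors of dimension 3:
$$\partial_ip,\quad\partial_i\theta^2,\quad\partial_j\tau_{ij},\quad\partial^2v_i,\quad(\partial_t+v\cdot\partial)v_i.$$
Response fields enter counterterms only through gradients and cannot form such a vector. After taking the divergence and using the momentum equation, only $\partial^2p$, $\partial^2\theta^2$ and $\partial_i\partial_j\tau_{ij}$ remain. Thus (8) contains the dimensions $z+\Delta_\Pi$ and $z+\Delta_{\theta^2}$, together with those of these three operators.

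In the kinetic regime the three operators are subleading. Indeed $z<2$, and (11) gives $\Delta_\tau=\Delta_{\theta^2}+4\varepsilon/5$ in first order.

In the magnetic regime the momentum equation gives $T\partial_i\partial_j\tau_{ij}=\partial^2\Pi$. This operator has dimension $2+\Delta_\Pi$ and dominates if $\gamma_\kappa<0$. We now show that it really occurs in (8).

Let the background factor in $v$ be $Be^{il\cdot x}$ and the one in $\Pi$ be $\tilde Be^{i\tilde l\cdot x}$. Let $b$ and $\tilde b$ have wave vectors $k$ and $-k$. To first order in $l$ and $\tilde l$,
$$v_i=\frac{iT}{\nu k^2}\left[(k\cdot B)b_i+B_i(l\cdot b)-2(n\cdot B)(n\cdot l)b_i-2n_i(n\cdot B)(l\cdot b)\right],$$
$$\Pi=-2T\left[\frac{\tilde B\cdot\tilde b}d+\frac{(n\cdot\tilde B)(\tilde l\cdot\tilde b)}k\right].$$
Using (7) and $l\cdot B=\tilde l\cdot\tilde B=0$, we obtain
$$\delta\langle v_i\Pi\rangle=iT\kappa g_2\,d\ell\,\Big\{2\tilde B_i(B\cdot\tilde l)-2(d+1)(B\cdot\tilde B)\tilde l_i-\frac2d\left[(d^2-d-2)B_i(l\cdot\tilde B)+4l_i(B\cdot\tilde B)\right]\Big\}.$$
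At $d=3$ this equals $-T\kappa g_2\,d\ell\,[\tfrac23(\theta\cdot\partial)\theta_i+\tfrac{16}3\partial_i\theta^2]$.

The bracket in (8) therefore contains $-\Gamma\partial^2\Pi$, with
$$\Gamma=\int_0^\ell\kappa g_2\left[\tfrac23+O(U/T)\right]d\ell'.\tag{12}$$
The $O(U/T)$ term comes from the part $-U\theta^2$ of $p$. It decays at the rate $\gamma_T-\gamma_U=12y$, whereas $\kappa$ varies only at the rate $O(y^2)$. For small $y$ it cannot cancel the first term.

If $\gamma_\kappa>0$, then $\Gamma\propto\kappa$ and no new exponent appears. If $\gamma_\kappa=0$, a logarithm appears. If $\gamma_\kappa<0$, then $\Gamma$ tends to a nonzero constant, and the dimension $2+\Delta_\Pi=z+\Delta_\Pi+\gamma_\kappa$ is present in (8).

## 4. Results and discussion for weak compressibility

A transverse velocity gradient has dimension $z$. Write the smallest dimension in (8) as $z+\Delta_M$. The ratio of the longitudinal to the transverse velocity then scales as $c^{-2}k^{\Delta_M}$.

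Section 3 shows that $\Delta_M\le\Delta_\Pi+\min(0,\gamma_\kappa)$. Eliminating $\gamma_\nu$ between (6) and (10) gives $\Delta_\Pi=2-\varepsilon-(\omega_1+\gamma_\kappa)/2$. Therefore
$$\boxed{\ \Delta_M\le2-\varepsilon-\tfrac12\left(\omega_1+|\gamma_\kappa|\right).\ }\tag{13}$$
No value of an anomalous dimension, and not even the sign of $\gamma_\kappa$, enters this derivation.

**Magnetic regime.** For small $y$ we have $\Delta_{\theta^2}>\Delta_\Pi$, so (13) is an equality, and
$$\Delta_M=2-4y+O(y^2).$$
At $\varepsilon=2$ stability means $\omega_1>0$, and (13) gives $\Delta_M<0$. The corrections due to compressibility thus grow in the IR throughout the stability domain.

If one accepts the value $z=2$ used in [1], then $\Delta_M\le-\omega_1/2$. The exponent $2$ obtained there results from treating the longitudinal viscosity as dimensionless. But this viscosity equals $\zeta+4\nu/3$ and inherits the growth of $\nu$.

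**Kinetic regime.** Here
$$\Delta_M=\min\left\{2-\tfrac43\varepsilon,\ \ 2-2a\varepsilon+O(\varepsilon^2)\right\}.$$
The first entry is the exponent of [5]. The magnetic pressure dominates for $a>2/3+O(\varepsilon)$.

In [1] the stability index $\omega_2$ of the charge $g_2$ is added to the second entry, which moves the threshold to $0.91$. It should not be added. As $D_\theta\to0$ the field is passive, so the scaling of $\theta^2$ cannot depend on the renormalization of the Lorentz vertex, which $\omega_2$ contains.

In both regimes the nonanalytic part of the density spectrum is $c^{-4}k^{2\Delta-1}$, with $\Delta=\min(\Delta_\Pi,\Delta_{\theta^2})$.

## 5. The magnetic regime to all orders in $c^{-2}$

Since compressibility is relevant, a finite number of insertions is not enough. Let $\lambda\to0$ and $g_1\to0$ at fixed $c^2/\nu\kappa\mu^2$. This is the inertialess limit, appropriate below the viscous scale at large magnetic Prandtl number [15]. The density then enters only through $R=c^2\rho$, and the action becomes polynomial:
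$$\begin{aligned}S={}&\tfrac12\theta'D^\theta\theta'+\theta_i'\left[-\partial_t\theta_i+\kappa\partial^2\theta_i+\partial_j(v_i\theta_j-v_j\theta_i)\right]\\&+v_i'\partial_j\sigma_{ij}+R'\left[-\partial_tR-\partial\cdot(Rv)+\chi\partial^2R\right].\end{aligned}\tag{14}$$
Here $D^\theta$ is the correlator of $f^\theta$, and $R$ replaces $p$ in (3). As in [9], we add a diffusivity $\chi$, which renormalization generates anyway, and treat $c^2$ as a mass. It is simply the uniform background of $R$.

### 5.1 Renormalizability

The velocity propagator is instantaneous, as in model H of critical dynamics [14]. After the time integrations, ordinary power counting applies. The canonical dimensions are 1 for $\theta$ and $v$, $d-1$ for $\theta'$ and $v'$, 2 for $R$, and $d-2$ for $R'$.

Two facts restrict the divergences. First, every vertex is a divergence, so each external primed field carries a gradient. Second, the equation for $R$ is linear and homogeneous in $R$, and closed loops of retarded lines vanish. Every $R$ line therefore continues backwards in time to an external $R$, counting $c^2$ as such a leg. In particular $N_R\ge N_{R'}$, where $N_\Phi$ is the number of external legs $\Phi$.

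The real index of divergence of a 1-irreducible function is
$$\delta=d+2-d(N_{\theta'}+N_{v'})-(d-1)N_{R'}-N_\theta-N_v-2N_R.$$
Functions without primed legs vanish. With two or more primed legs $\delta\le2-d<0$. With exactly one, parity and the symmetry $(\theta,\theta')\to-(\theta,\theta')$ leave the following counterterms.

1. $\partial_j\theta_i'$ multiplies $\partial_i\theta_j-\partial_j\theta_i$ or $v_i\theta_j-v_j\theta_i$. Galilean invariance ties the second to $\theta'\partial_t\theta$, which has no gradient on $\theta'$ and is not generated. Only $\kappa$ is renormalized.
2. $\partial_iR'$ multiplies $\partial_iR$ or $Rv_i$. For the same reason only $\chi$ is renormalized.
3. $\partial_jv_i'$ multiplies a symmetric Galilean-invariant tensor: $e_{ij}$, $\tau_{ij}$, or $\delta_{ij}$ times one of $\partial\cdot v$, $\theta^2$, $R$. These renormalize $\nu,T,\zeta,U$ and, after a rescaling of $R$ and $R'$, also $c^2$.

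All these terms are already present in (14). **The model is therefore renormalizable for $d>2$ and any $c$.** Diagrams without an external $R$ contain no $R$ vertex, so the RG functions of $\nu,\zeta,\kappa,T,U$ do not depend on $\chi$ or $c$.

There is a further exact property. The diagrams in item 3 are insertions of $T\tau_{ij}-U\theta^2\delta_{ij}$, and the traceless $\tau_{ij}$ has only traceless counterterms. Hence the counterterms of $\zeta$, $U$ and $c^2$ are all proportional to $U$. **The surface $U=\zeta=0$ is invariant to all orders, and $c^2$ is not renormalized on it.**

### 5.2 One-loop RG functions

Put $g=g_2$ and $\nu_L=\zeta+2(d-1)\nu/d$, and define
$$r=\zeta/\nu,\qquad s=U/T,\qquad x=\nu/\nu_L,\qquad m=2(s+1/d).$$
A background $Be^{il\cdot x}$ and a mode $b$ drive, at $K=k+l$, the velocity
$$v_i=\frac{iT}{\nu K^2}\left[\delta_{ij}+(x-1)\frac{K_iK_j}{K^2}\right]\left[B_j(l\cdot b)+b_j(k\cdot B)-mK_j(B\cdot b)\right].\tag{15}$$

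*Uniform field.* At $l=0$, equations (2) and (15) give
$$\partial_tb=-\kappa k^2b-\frac T\nu\left[(n\cdot B)^2b+xm\,(PB)(B\cdot b)\right]+f^\theta.$$
Expanding the stationary covariance to order $B^2$ and using (7),
$$\delta\langle b_ib_j\rangle=-g\,d\ell\left\{(d+1)B^2\delta_{ij}-2B_iB_j+xm\left[B^2\delta_{ij}+(d^2-2)B_iB_j\right]\right\}.$$
The traceless part and the trace give
$$\gamma_T=g\left[2-(d^2-2)xm\right],\qquad\gamma_U=-(d-1)(d+2)\,g\,(1+xm).\tag{16}$$

*Uniform strain.* Let the background velocity have a constant symmetric gradient $E$. By (2), the covariance $C=C_bP$ changes by
$$\delta C=\frac{(Ek)\cdot\partial_kC+EC+CE-C\operatorname{tr}E}{2\kappa k^2},$$
where $C_b\propto k^{2-d}$ in this order. For traceless $E$ the numerator is
$$C_b\left\{2E-2(En)n-2n(En)+(nEn)\left[2nn+(2-d)P\right]\right\},$$
whose angular mean is $2C_bE(d^2+d-4)/N$. For $E$ proportional to the identity the numerator is $2(2-d)C\operatorname{tr}E/d$. Substitution into (3) gives
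$$\gamma_\nu=\tfrac12(d^2+d-4)g,\qquad\frac{d\zeta}{d\ell}=(d-1)(d-2)(d+2)\,sg\nu.\tag{17}$$

*Electromotive force.* The part of $\langle v_ib_j\rangle$ linear in $l$ is, by (15),
$$\frac{iTC_b}{\nu k^2}\Big\{B_i(Pl)_j-2P_{ij}(n\cdot B)(n\cdot l)+2(x-1)n_i(n\cdot B)(Pl)_j-xm\left[l_i-2n_i(n\cdot l)\right](PB)_j\Big\}.$$
Average over $n$ and subtract the transpose. The four terms give $(B_il_j-B_jl_i)/d$ times $d-1$, $0$, $2(x-1)$ and $xm(d-3)$, respectively. Hence
$$\gamma_\kappa=(d+2)\,g\left[(d-3)(1+xm)+2x\right].\tag{18}$$

As a check, at $x=0$ formulas (16)–(18) reproduce all three known functions (5) with $g_1=\lambda=0$, for arbitrary $d$.

### 5.3 The compressible fixed point

At $d=3$ we have $x=1/(r+4/3)$ and $m=2s+2/3$. The flow is
$$\frac{dg}{d\ell}=g\left[2y-g(2+7xm+20x)\right],\qquad\frac{ds}{d\ell}=-(12+3xm)gs,\qquad\frac{dr}{d\ell}=g(10s-4r).$$
Start from any $g>0$ and finite $r,s\ge0$. The factor $2+7xm+20x$ stays between 2 and a constant, so $g$ stays between two positive constants. Then $s\to0$, and consequently $r\to0$. Every such trajectory therefore tends to
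$$g_*=\frac{4y}{41},\qquad r_*=s_*=0.$$
The stability indices are $2y$, $16y/41$ and $54y/41$. They are positive, so the point persists in higher orders. By Section 5.1 it keeps $r_*=s_*=0$ exactly. The incompressible magnetic point lies at $r=\infty$.

At the new point, up to $O(y^2)$,
$$\gamma_\nu=\frac{16y}{41},\qquad\gamma_\kappa=\frac{30y}{41},\qquad z=2-\frac{30y}{41},\qquad\Delta_\theta=1-y+\frac{\gamma_\kappa}2=1-\frac{26y}{41}.\tag{19}$$
Since $c^2$ is not renormalized there, it enters the scaling functions only through $c^2/\nu\kappa k^2$. Its exact dimension is
$$\Delta_{c^2}=2-\gamma_\nu-\gamma_\kappa=2-\frac{46y}{41}+O(y^2).\tag{20}$$

### 5.4 Powers of the density

Consider the limit $c\to0$ at fixed $L$. Each $R$ line in a diagram for $R^n$ ends on an external $R$, and $n$ such legs exhaust the dimension. So $R^n$ is multiplicatively renormalized.

The velocity is quadratic in $\theta$, and its cumulant of order $j$ is $O(g^j)$. Put $w=\chi/\kappa$. In a time-ordered diagram, a factor $1/w$ arises only from an interval in which $R$ lines alone propagate. The 1-irreducible self-energy of $R$ has no such interval, so it is regular at $w=0$. Its leading term is
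$$\delta\chi=\frac1{2d}\int V_{ii}>0,$$
where $V_{ij}(k)=O(g^2)$ is the velocity correlator at zero frequency. Thus $dw/d\ell=-\gamma_\kappa w+\text{const}\cdot g^2$, with a positive constant. There is a stable value $w_*=O(y)$, at which $\gamma_\chi=\gamma_\kappa$.

In a diagram for $R^n$, each velocity cumulant adds at most one factor $1/w$. The leading term is a single pair cumulant, of order $g^2/w=O(y)$, and all other terms are $O(y^2)$. The pair cumulant gives
$$\frac{\delta\langle R^n\rangle}{R^n}=\frac{n(n-1)}2\int\frac{n_in_jV_{ij}}{2\chi}=\frac{n(n-1)}2\,d\,\wp\,\gamma_\chi\,d\ell,\qquad\wp=\frac{n_in_jV_{ij}}{V_{ii}}.\tag{21}$$
This form is known for a passive density in a prescribed flow [12, 13], where $\wp$ depends on a free parameter. Here $\wp$ is fixed by the dynamics, and we now calculate it.

Let $d=3$ and $k=1$, and let $q+q'=n$ be the momenta of the two $\theta$ lines. Since $C_b\propto1/q$, the loop has weight $dq\,dq'/(q^2+q'^2)$.

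A velocity component is driven by $M_{ij}\theta_i\theta_j$. For the longitudinal component $M=x(nn-\mathbb 1/3)$. For a transverse direction $\hat e$, $M=(n\hat e+\hat en)/2$. Each contributes $\operatorname{tr}[MP(q)MP(q')]$. Let $\phi,\phi'$ be the angles that $q,q'$ make with $n$. The longitudinal trace is $x^2F_L$, and the two transverse traces sum to $F_T$, where
$$F_L=\tfrac49-\tfrac13(\cos^2\phi+\cos^2\phi')+\left[\cos\phi\cos\phi'-\tfrac13\cos(\phi+\phi')\right]^2,$$
$$F_T=\tfrac14\left[\sin^2\phi+\sin^2\phi'+\sin^2(\phi-\phi')\right].$$

For the lengths of the momenta put $q+q'=\sqrt Y$ and $|q-q'|=t\sqrt Y$, with $0<t<1$ and $1<Y<t^{-2}$. Define $\alpha=1+t^2$, $\beta=1-t^2$ and $H=(Y-1)(1-t^2Y)$. The weight is proportional to $dY\,dt/\alpha Y$, and
$$F_L=-\frac29+\frac{2\alpha H}{3\beta^2Y}+\frac{(1+\alpha Y-3t^2Y^2)^2}{9\beta^2Y^2},\qquad F_T=\frac H{\beta^2}\left(\frac\alpha{2Y}+t^2\right).$$
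Let $\Lambda=-2\ln t$ and $\Xi=\alpha\Lambda/\beta^2-2/\beta$. Integrating the powers of $Y$ gives
$$\int\frac{F_L\,dY}{\alpha Y}=\frac{11\,\Xi-\Lambda/\alpha}{18},\qquad\int\frac{F_T\,dY}{\alpha Y}=\frac{\Xi+\Lambda/\alpha}4.$$
Now $\Xi=d(t\Lambda/\beta)/dt$ integrates to 1, and $\Lambda/\alpha$ integrates to $2G$, where $G=0.91597\ldots$ is Catalan's constant. The two integrals are $(11-2G)/18$ and $(1+2G)/4$. With $x=3/4$,
$$\wp=\frac{11-2G}{19+14G}\approx0.288.$$

Combining this with (19) and (21),
$$\boxed{\ \Delta[\rho^n]=-\frac{45}{41}\,\frac{11-2G}{19+14G}\;n(n-1)\,y+O(y^2)\approx-0.316\,n(n-1)\,y.\ }\tag{22}$$
Hence $\langle\rho^n\rangle\propto L^{-\Delta[\rho^n]}$. By the operator product expansion, the density correlator at a distance $\varrho\ll L$ behaves as $(L/\varrho)^{0.632y}$ in this order.

## 6. Results and discussion for the magnetic regime

The dimension $2-\gamma_\nu-\gamma_\kappa$ controls compressibility at all three fixed points; Table 1 collects the values. By (13), the incompressible magnetic regime cannot be the final IR behaviour of a fluid with finite $c$ at $\varepsilon=2$. The action (14) describes the inertialess fluid with no truncation in $c^{-2}$.

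The compressible point also has a limited range of validity. It requires $c^2\ll\nu\kappa k^2$ and negligible velocity forcing. Moreover, (19) shows that $\lambda=\kappa/\nu$, which measures the neglected inertia, grows there as $k^{-14y/41}$. The exponents (19) and (22) thus describe an intermediate range, whose width grows with the magnetic Prandtl number. We have not determined the regime in which strong compressibility and inertia act together.

**Table 1.** Exponents at $d=3$. Starred entries are exact, and the others are first order. The last row refers to $\varepsilon=2$.

| | Kinetic | Magnetic, incompressible | Magnetic, compressible |
|---|---|---|---|
| $\gamma_\nu$ | $2\varepsilon/3$ * | $4y$ | $16y/41$ |
| $\gamma_\kappa$ | $2\varepsilon/3$ * | $0$ | $30y/41$ |
| $2-\gamma_\nu-\gamma_\kappa$ | $2-4\varepsilon/3$ * | $2-4y$ | $2-46y/41$ |
| $\Delta_M$ | $\min(2-4\varepsilon/3,\ 2-2y)$ | $2-4y$ | – |
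| $\Delta_M$ according to [1] | $\min(-2/3,\ 2-4a+\omega_2)$ | $2$ | – |
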